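\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R}
\def\K{\mathbb K}
\def\Ai{\mathrm{Ai}}
\def\Id{\mathrm{Id}}
\def\d{{\rm d}}
\def\s{\sigma}
\def\ts{\tilde\sigma}
\def\ep{\varepsilon}
\def\cR{\mathcal R}
\def\m{\mathsf m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{From the Tacnode to the Airy process:\\ the full range of the transition and its exact rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We determine all limits of the pressure $\s$ and the time $\tau$ in which the probability of a central gap of the symmetric single-time Tacnode process factorizes into two Tracy--Widom distributions. The range includes $\s\to-\infty$ and extends to the Pearcey cusps. Throughout this range we find the exact order of the error, and we prove that no other centring or scaling improves it.
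\end{abstract}

\section{Introduction}

Two groups of non-intersecting Brownian bridges fill, in the limit of many particles, two regions of space-time. When these regions are tangent, the particles near the point of contact form a determinantal process, the Tacnode process. It depends on a time $\tau$ and on a pressure parameter $\s$: positive $\s$ separates the groups and negative $\s$ makes them overlap.

The process was constructed in \cite{AFvM,DKZ,Joh}, extended to unequal groups in \cite{FV}, and the different formulas for its kernel were identified in \cite{AJvM,Del}. We use \cite[formula (19)]{AJvM}, written in terms of a Hankel operator as in \cite{FV}. Put
\begin{gather*}
\Ai^{(\tau)}(x)=e^{\tau x+\frac23\tau^3}\Ai(x+\tau^2),\qquad \ts=2^{2/3}\s,\qquad \Lambda=\s+\tau^2,\\
S_{\tau,x}(u)=\Ai^{(\tau)}(\s-x+u),\qquad k(u)=2^{-1/3}\Ai(\ts+2^{-1/3}u).
\end{gather*}
Let $T$ be the operator on $L^2(0,\infty)$ with kernel $k(u+v)$. Its square is unitarily equivalent to the Airy operator $K_\Ai$ on $[\ts,\infty)$, so $\cR=(\Id-T^2)^{-1}$ exists. With $\langle\cdot,\cdot\rangle$ the bilinear pairing on $(0,\infty)$, the kernel is
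\begin{equation}\label{kernel}
\K(x,y)=\langle S_{\tau,x},S_{-\tau,y}\rangle+\big\langle S_{\tau,-x}-TS_{\tau,x},\ \cR\,(S_{-\tau,-y}-TS_{-\tau,y})\big\rangle .
\end{equation}
A bounded Borel set $E$ contains no particle with probability $P(E)=\det(\Id-\K|_E)$.

Bertola and Cafasso \cite{BC2} observed numerically that
\begin{equation}\label{old}
P\big([-\Lambda+t,\Lambda-s]\big)\longrightarrow F_2(s)F_2(t),
\end{equation}
where $F_2$ is the Tracy--Widom distribution. Girotti \cite{Gir} proved this, and its version for several intervals, with error $O(\s^{-1})$ as $\s\to+\infty$ for fixed $\tau$, and with error $O(\tau^{-1})$ as $\tau\to\pm\infty$ for fixed $\s$. To our knowledge these are the best results available. The later papers \cite{YZ,Xu} treat large gaps at fixed $(\s,\tau)$. For $\s\to-\infty$, Geudens and Zhang \cite{GZ} obtained the Pearcey kernel at the two cusps $\tau=\pm\sqrt{|\s|/2}$. The transition from the Pearcey to the Airy process is studied in \cite{ACvM,BC1}.

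In this paper we treat the whole $(\s,\tau)$-plane. We define a function $\ep(\s,\tau)$ such that the factorization holds exactly when $\ep\to0$, and such that the best possible error is of order $\ep^2$. Asymmetric and multi-time processes are not considered.

The results are stated in Section \ref{results}. Section \ref{setting} gives the exact formulas that we need. Section \ref{pos} treats $\s$ bounded below by operator estimates, and Section \ref{neg} treats $\s\to-\infty$ by steepest descent. Section \ref{end} completes the proofs.

\section{Results}\label{results}

For a Borel set $J$ bounded below, let
\[
D(J)=\det(\Id-K_\Ai|_J),\qquad p(J)=\int_J\Ai(\xi)\,\big[(\Id-K_\Ai|_J)^{-1}\Ai\big](\xi)\,\d\xi .
\]
For $J=[s,\infty)$ we write $p(s)$. By \cite{TW}, $D([s,\infty))=F_2(s)$, $p=F_2'/F_2$ and $p'=-q^2$, where $q(s)=[(\Id-K_\Ai|_{[s,\infty)})^{-1}\Ai](s)>0$ is the Hastings--McLeod solution of Painlev\'e II. Set
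\[
h=2^{-1/3}p(\ts),\qquad \kappa=\sqrt{\max(\s,1)},\qquad \m=\kappa^{-1/2}e^{-\frac43\kappa^3}.
\]
We now define the position $x_0$ of the edge, its scale $c$, and the small parameter $\ep$.

\medskip\noindent\emph{If $\s>-1$}, let $c=1$ and
\begin{equation}\label{defpos}
x_0=\Lambda+\frac{h}{\tau^2-\kappa^2}\mathbf 1_{\{|\tau|\ge\kappa+1\}},\qquad
\ep=\frac{\m}{(|\tau|+\kappa)\big(1+(|\tau|-\kappa)_+\big)} .
\end{equation}
\emph{If $\s\le-1$}, let $a=\sqrt{-2\s}$. Put $\ep=\infty$ when $|\tau|\le a/2$. When $|\tau|>a/2$, put
\begin{equation}\label{defneg}
\begin{gathered}
R=\tfrac12\big(|\tau|+\sqrt{\tau^2+2a^2}\big),\qquad z_0=\sqrt{R^2-a^2},\qquad c^3=\frac{z_0(2R^2+a^2)}{2R^3},\\
x_0=\frac{z_0^3}{R}+\frac{h-\s^2/2}{\tau^2},\qquad \ep=\frac{a}{2Rz_0c}.
\end{gathered}
\end{equation}
In the last case write $n=cz_0$. Since $R\asymp|\tau|$, $R-a\asymp|\tau|-a/2$ and $c^3\asymp z_0/R$, we have
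\begin{equation}\label{size}
n^3\asymp|\tau|\,(|\tau|-a/2)^2,\qquad \ep^2\asymp\frac{|\s|}{|\tau|^{8/3}(|\tau|-a/2)^{4/3}} .
\end{equation}
Thus, for $\s\le-1$, the conditions $\ep\to0$, $n\to\infty$ and $\sqrt a\,(|\tau|-a/2)\to+\infty$ are equivalent. For $\s>-1$, $\ep\to0$ means $\Lambda\to\infty$.

Fix $L>0$. Call a Borel set $J$ \emph{admissible} if $[L,\infty)\subset J\subset[-L,\infty)$. For admissible $J_\pm$ let
\begin{equation}\label{E}
E=\{x\ge0:\ (x_0-x)/c\in J_+\}\cup\{x<0:\ (x_0+x)/c\in J_-\}.
\end{equation}
For $J_+=[s,\infty)$, $J_-=[t,\infty)$ and $\ep$ small, this is the interval $[-x_0+ct,x_0-cs]$. An interval with reversed endpoints is understood to be empty.

\begin{thm}[\textbf{Exact rate}]\label{rate}
There are $\ep_L,C_L>0$ such that the following holds whenever $\ep(\s,\tau)\le\ep_L$.
\begin{enumerate}
\item[(a)] For all admissible $J_\pm$,
\[
|P(E)-D(J_+)D(J_-)|\le C_L\,\ep^2 .
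\]
\item[(b)] For all $x'\in\R$ and $c'>0$,
\[
\sup_{|s|,|t|\le L}\big|P([-x'+c't,\,x'-c's])-F_2(s)F_2(t)\big|\ge C_L^{-1}\ep^2 .
\]
\end{enumerate}
\end{thm}

\begin{thm}[\textbf{Full range}]\label{range}
Let $(\s_j,\tau_j)$ be any sequence in $\R^2$. There exist $x_j'\in\R$ and $c_j'>0$ such that
\[
P([-x_j'+c_j't,\,x_j'-c_j's])\to F_2(s)F_2(t)\qquad\text{for all }s,t\in\R
\]
if and only if $\ep(\s_j,\tau_j)\to0$.
\end{thm}

For the centring used in \cite{BC2,Gir} we obtain the following.

\begin{cor}\label{cor}
The limit \eqref{old} holds for all $s,t$ along a sequence if and only if $\Lambda\to+\infty$ and $\min(\s,0)/(1+|\tau|)\to0$. Moreover, locally uniformly in $s,t$, the left side of \eqref{old} equals
\begin{align*}
&F_2(s)F_2(t)\Big(1+\frac{2^{-1/3}p(\ts)}{\tau^2}\big(p(s)+p(t)\big)+O(\tau^{-4})\Big),&&\tau\to\pm\infty,\ \s\text{ fixed},\\
&F_2(s)F_2(t)\Big(1+\frac{e^{-\frac83\s^{3/2}}}{32\pi\s^{3/2}}\,(1+o(1))\Big),&&\s\to+\infty,\ \tau\text{ fixed}.
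\end{align*}
\end{cor}

The $\tau^{-2}$ term does not vanish, although the intermediate estimates of \cite[Section 5]{Gir} would suggest faster decay. Those estimates are not used here.

The lower bound in Theorem \ref{rate} comes from computing the interaction between the two edges. Every sequence with $\ep\to0$ has a subsequence in one of three regimes:
\begin{enumerate}
\item[(I)] $\s\to+\infty$ and $|\tau|-\kappa\to\delta_*\in[-\infty,\infty)$;
\item[(II)] $\s$ is bounded below and $|\tau|-\kappa\to+\infty$;
\item[(III)] $\s\to-\infty$ and $n\to\infty$.
\end{enumerate}
Let $G_J$ be the operator on $L^2(0,\infty)$ with kernel $\int_J\Ai(\xi+u)\Ai(\xi+v)\d\xi$, so that $\det(\Id-G_J)=D(J)$. Put $\Xi=0$ if $\delta_*=-\infty$, and otherwise
\[
\Xi(J)=[(\Id-G_J)^{-1}\varphi_J](0),\qquad \varphi_J(u)=e^{\delta_*u}-e^{\delta_*^3/3}\int_Je^{-\delta_*\xi}\Ai(\xi+u)\d\xi .
\]
Here $(\Id-G_J)^{-1}$ is applied as the identity plus a kernel that decays faster than any exponential.

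\begin{thm}[\textbf{Interaction of the edges}]\label{inter}
The following holds uniformly in admissible $J_\pm$. In regime {\rm(I)}, with $(\Lambda,1)$ in place of $(x_0,c)$ in \eqref{E},
\begin{equation}\label{intI}
\log\frac{P(E)}{D(J_+)D(J_-)}=\varpi\,\big(1-\Xi(J_+)\Xi(J_-)+o(1)\big),\qquad \varpi=1-F_2(\ts)\asymp\ep^2.
\end{equation}
In regimes {\rm(II)} and {\rm(III)} there is a function $r(J)=O(\ep^2)$, depending on $(\s,\tau)$, such that
\begin{equation}\label{intII}
\log\frac{P(E)}{D(J_+)D(J_-)}=r(J_+)+r(J_-)-\hat\ep^{\,2}\big(p(J_+)p(J_-)+o(1)\big).
\end{equation}
Here $\hat\ep=2^{-1/3}q(\ts)/(\tau^2-\kappa^2)\asymp\ep$ in {\rm(II)}, and $\hat\ep=\ep$ in {\rm(III)}.
\end{thm}

Product terms like the last one in \eqref{intII} also appear for the Airy process at two distant times \cite{Wid} and for the two extreme eigenvalues of the GUE \cite{Bor}. For half-lines, $F_2\Xi$ is the rank-one distribution of \cite{BBP}; we do not use this fact.

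\section{The Riemann--Hilbert setting and two exact formulas}\label{setting}

We have $\K(-x,-y)=\K(x,y)$, and changing the sign of $\tau$ transposes $\K$. So we assume $\tau\ge0$. Below, $C$ and $c_1$ denote positive constants that may change from line to line and may depend on $L$ and on the sequence considered. We often use that $D(J)\ge F_2(-L)$ for $J\subset[-L,\infty)$. We also use that replacing $J$ by $\alpha_1+(1+\alpha_2)J$, with $\alpha_1,\alpha_2$ small, changes $D(J)$ and $p(J)$ by $O(|\alpha_1|+|\alpha_2|)$. This is seen by changing variables in the kernel.

Let $\theta(z)=z^3/3-\s z$. On upward vertical lines, with $\Re z>0$ and $\Re z>-\tau$ respectively,
\begin{equation}\label{contour}
k(u)=\int e^{2\theta(z)-zu}\frac{\d z}{2\pi i},\qquad S_{\tau,x}(u)=\int e^{\theta(z)+\tau z^2+xz-zu}\frac{\d z}{2\pi i}.
\end{equation}
The second formula is valid for either sign of $\tau$. Both lines may be bent to a contour $\gamma_R$ from $\infty e^{-i\pi/3}$ to $\infty e^{i\pi/3}$. Combining \eqref{contour} with $\int_\R\Ai^{(\tau)}(X)e^{zX}\d X=e^{z^3/3+\tau z^2}$, valid for $\Re z>-\tau$, gives
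\begin{equation}\label{ident}
\int_\R S_{-\tau,x}(u)S_{\tau,-x}(v)\d x=k(u+v),\qquad \int_\R k(u+v)S_{\tau,x}(v)\d v=S_{\tau,-x}(u),
\end{equation}
the latter for $\tau>0$. Put $k_u=k(u+\cdot)$. Rescaling shows that $\langle k_0,\cR k_0\rangle=h$ and $(\cR k_0)(0)=2^{-1/3}q(\ts)$.

The first formula is a variant of the ratio of determinants found in \cite{BC2}.

\begin{prop}\label{ratio}
For bounded $E$,
\[
P(E)=\frac1{F_2(\ts)}\det\begin{pmatrix}\Id-G_{\Lambda-E}&U_E\\U_{-E}&\Id-G_{\Lambda+E}\end{pmatrix},
\]
where, with $Y_x(u,v)=e^{2\tau x}\Ai(\Lambda-x+u)\Ai(\Lambda+x+v)$,
\begin{equation}\label{U}
U_E(u,v)=e^{\tau(u-v)}k(u+v)-\int_EY_x(u,v)\d x=\int_{\R\setminus E}Y_x(u,v)\d x .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal T=\left(\begin{smallmatrix}0&T\\T&0\end{smallmatrix}\right)$ and $\mathbf S_{\tau,x}=(S_{\tau,x},S_{\tau,-x})$. Expanding \eqref{kernel} gives
\begin{equation}\label{gram}
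\K(x,y)=\langle\mathbf S_{\tau,x},(\Id+\mathcal T)^{-1}\mathbf S_{-\tau,y}\rangle,\qquad (\Id+\mathcal T)^{-1}=\begin{pmatrix}\cR&-T\cR\\-T\cR&\cR\end{pmatrix}.
\end{equation}
Hence $P(E)=\det\big(\Id+\mathcal T-\int_E\mathbf S_{-\tau,x}\otimes\mathbf S_{\tau,x}\d x\big)/\det(\Id+\mathcal T)$, and the denominator is $F_2(\ts)$. Multiply each kernel in the numerator by $e^{\tau(u-v)}$. The kernels decay faster than any exponential, so the Fredholm series is unchanged. The second form of $U_E$ follows from \eqref{ident}.
\end{proof}

The second formula is a form of the double integral of Liechty and Wang \cite{LW}. We derive it in our normalization; expressions for the Painlev\'e II functions through the Airy resolvent appear in \cite{Baik}. Let $e_z(u)=e^{-zu}$ and define the entire functions
\begin{gather*}
A(z)=1+\langle T\cR k_0,e_z\rangle,\qquad B(z)=\langle\cR k_0,e_z\rangle,\\
\psi(z)=e^{\theta(z)}\binom{A(z)}{B(z)},\qquad \hat\psi(z)=\s_1\psi(-z),\qquad \phi=\hat\psi-\psi .
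\end{gather*}
Here $\s_1,\s_3$ are Pauli matrices. Note that $\phi(-z)=-\s_1\phi(z)$, and that $A(z)=1+h/z+O(z^{-2})$ for $\Re z\ge0$. Let $\gamma_L$ be the mirror image of $\gamma_R$ in the imaginary axis, also oriented upwards. Define $\Psi$ to be $(-\phi,\hat\psi)$ left of $\gamma_L$, $(\psi,\hat\psi)$ between the two contours, and $(\psi,\phi)$ right of $\gamma_R$.

\begin{prop}\label{double}
We have $\Psi e^{-\theta\s_3}=I+O(1/z)$ as $z\to\infty$, and $\det(\psi,\phi)=1$. For $\tau>0$ and $\gamma_R$ in the open right half-plane, $\K(x,y)=\K_R(x,y)+\K_R(-x,-y)$, where
\begin{equation}\label{KR}
\K_R(x,y)=\int_{i\R}\frac{\d z}{2\pi i}\int_{\gamma_R}\frac{\d w}{2\pi i}\,e^{\tau z^2-xz-\tau w^2+yw}\,\frac{\det(\psi(w),\phi(z))}{w-z}.
\end{equation}
\end{prop}

\begin{proof}
Insert \eqref{contour} into $\cR k_0=k_0+T(T\cR k_0)$ and into $T(\cR k_0)$, and take Laplace transforms. For $z$ left of $\gamma_R$ this gives
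\[
\binom{B(-z)}{A(-z)}=\binom01+\int_{\gamma_R}\frac{e^{\theta(w)}\psi(w)}{w-z}\frac{\d w}{2\pi i}.
\]
The left side is $e^\theta\hat\psi$. By the Plemelj formula, the right side equals $e^\theta\phi$ to the right of $\gamma_R$. This proves the normalization of the second column, and the first follows from $\Psi(-z)=\s_1\Psi(z)\s_1$. The function $\det\Psi=\det(\psi,\phi)$ is entire and tends to $1$, so it equals $1$.

For $\Re z>0$ let $F_z^\pm=(\Id\mp T)^{-1}e_z$, so that $F_z^\pm(0)=A(z)\pm B(z)$. From $(Tf)'=-f(0)k_0-Tf'$ we get $(\Id\pm T)(F^\pm_z)'=-ze_z\mp F_z^\pm(0)k_0$. Pair this with $F_w^\mp$ and integrate by parts:
\[
w\langle e_z,(\Id\mp T)^{-1}e_w\rangle+z\langle e_z,(\Id\pm T)^{-1}e_w\rangle=F_z^\pm(0)F_w^\mp(0).
\]
The sum and the difference of these two identities read
\[
e^{\theta(z)+\theta(w)}\langle e_z,\cR e_w\rangle=\frac{\det(\psi(w),\hat\psi(-z))}{w+z},\qquad
e^{\theta(z)+\theta(w)}\langle e_z,T\cR e_w\rangle=\frac{\det(\psi(w),\psi(z))}{w-z}.
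\]
By \eqref{gram} we may take $\K_R(x,y)=\langle\cR S_{\tau,x}-T\cR S_{\tau,-x},S_{-\tau,y}\rangle$. Insert \eqref{contour} and change $z$ to $-z$ in the first term. Both $z$-contours can then be moved to $i\R$, because $e^{\tau z^2}$ decays on vertical lines.
\end{proof}

The following lemma turns kernel estimates into \eqref{intII}.

\begin{lemma}\label{det}
Let $J_\pm\subset[-L,\infty)$, $\ep\to0$ and $\hat\ep=O(\ep)$. Consider a kernel in $(\xi,\eta)$ on $J_+\sqcup J_-$ with diagonal blocks $K_\Ai+\ep\mathcal A+\ep^2\mathcal B$ and off-diagonal blocks $\hat\ep(\Ai\otimes\Ai+\mathcal C)$. Suppose that $\mathcal A$ is antisymmetric, $\mathcal A,\mathcal B=O(e^{-\xi})$ and $\mathcal C=o(1)e^{-\xi}$. Then its Fredholm determinant satisfies \eqref{intII} in place of $P(E)$.
\end{lemma}

\begin{proof}
Regard $\ep,\hat\ep$ as independent complex variables. By Hadamard's inequality the Fredholm series is analytic and uniformly bounded on the unit bidisc. At the origin it equals $D(J_+)D(J_-)\ge F_2(-L)^2$, and it is even in $\hat\ep$.

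For $\hat\ep=0$ it is a product of two determinants. They equal $D(J_\pm)+O(\ep^2)$, because $\det(\Id-K_\Ai-\ep\mathcal A)$ is even in $\ep$ by transposition. This defines $r(J_\pm)$. At $\ep=0$, the Schur complement shows that the coefficient of $\hat\ep^{\,2}$ in the logarithm is $-p(J_+)p(J_-)+o(1)$. For $\ep\neq0$ this coefficient changes by $O(\ep)$.
\end{proof}

\section{Proof of Theorem \ref{inter} for $\s$ bounded below}\label{pos}

Set $\delta=\tau-\kappa$ and $\mu=\tau+\kappa$. The operator $\cR$ is uniformly bounded. Taking $\Re z=\kappa$ in \eqref{contour} gives
\begin{equation}\label{kbound}
\big|\partial_u^j\big(e^{\kappa u}k(u)\big)\big|\le C\m,\qquad u\in\R,\quad j=0,1,2.
\end{equation}
In particular $h\le C\m^2/\kappa$.

\subsection{Regime (I)}

Here $\s=\kappa^2$. The tail estimate $1-F_2(x)\sim e^{-\frac43x^{3/2}}/(16\pi x^{3/2})$ gives $\varpi\sim\m^2/(32\pi\kappa^2)\asymp\ep^2$.

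We use Proposition \ref{ratio}. The sets $\Lambda\mp E$ agree with $J_\pm$ below $2\Lambda-L$. So the diagonal blocks have determinants $D(J_\pm)+O(e^{-3\s^{3/2}})$, and this error is $o(\varpi)$. With $W_\pm=(\Id-G_{\Lambda\mp E})^{-1}U_{\pm E}$ we obtain
\begin{equation}\label{schur}
P(E)=D(J_+)D(J_-)\,(1+o(\varpi))\,\frac{\det(\Id-W_+W_-)}{1-\varpi}.
\end{equation}
The kernels of $(\Id-G_{\Lambda\mp E})^{-1}-\Id$ are uniformly $O(e^{-\nu(u+v)})$ for every fixed $\nu$.

For real $X$ we have
\[
\Ai(X)=\frac{e^{\mu^3/3-\mu X}}{2\pi}\int_\R e^{-\mu y^2+i(\mu^2-X)y-iy^3/3}\d y.
\]
Also $2\tau\Lambda+\mu^3/3-2\mu\Lambda=\delta^3/3-\frac43\kappa^3$ and $\mu^2-2\Lambda=-\delta^2$. Together with \eqref{contour} this gives, for $x=\Lambda-\xi$,
\begin{equation}\label{Y}
Y_x(u,v)=\m\,\Theta_1\,e^{\delta^3/3-\delta\xi-\mu v}\Ai(\xi+u),\qquad e^{\tau(u-v)}k(u+v)=\m\,\Theta_2\,e^{\delta u-\mu v}.
\end{equation}
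The factors $\Theta_1,\Theta_2$ are bounded for all real $\xi,u,v$. If $\delta_*$ is finite, they tend to $(8\pi)^{-1/2}$ locally uniformly.

\emph{Suppose $\delta_*$ is finite.} Use the first form of \eqref{U}, and let $\nu=|\delta_*|+1$. By \eqref{Y}, $|W_\pm(u,v)|\le C\m e^{\nu u-\mu v}$. By dominated convergence, for bounded $u,v$,
\[
W_\pm(u,v)=\m(8\pi)^{-1/2}e^{-\mu v}\big([(\Id-G_{J_\pm})^{-1}\varphi_{J_\pm}](u)+o(1)\big).
\]
Rescaling $u$ and $v$ by $\mu\sim2\kappa$, we find
\begin{equation}\label{trace}
\iint W_+(u,v)W_-(v,u)\,\d u\,\d v=\varpi\,\big(\Xi(J_+)\Xi(J_-)+o(1)\big).
\end{equation}

\emph{Suppose $\delta_*=-\infty$.} Use the second form of \eqref{U}. On the part $x>0$ we have $\xi\le L$, and by \eqref{Y} its contribution is at most $C\m e^{\delta^3/3+|\delta|L}e^{-\mu v}=o(\m)e^{-\mu v}$. On the part $x<0$ we have $|x|\ge\Lambda-L$ and
\[
|Y_x(u,v)|\le Ce^{-\frac23(\Lambda+|x|)^{3/2}}e^{|x|-v}.
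\]
As $\frac23\,2^{3/2}>\frac95$, its contribution is $O(e^{-\frac95\s^{3/2}}e^{-v})$. The same bounds hold for $W_\pm$. Since $\mu\ge\kappa$ and $\frac95>\frac43$, \eqref{trace} holds with $\Xi=0$.

In both cases, Hadamard's inequality bounds the remaining terms of the series for $\det(\Id-W_+W_-)$ by $O(\m^4)=o(\varpi)$. Now \eqref{schur} and \eqref{trace} give \eqref{intI}.

\subsection{Regime (II)}

Here $\delta\to\infty$ and $\ep\asymp\m/(\delta\mu)$. Let $x=\Lambda-\xi\ge0$ and $y=\Lambda-\eta\ge0$, with $\xi,\eta$ bounded below. Define
\[
\mathsf f(u)=e^{\tau u}\Ai(\xi+u),\qquad \mathsf g(u)=e^{-\tau u}\Ai(\eta+u),\qquad \mathsf g^*(u)=e^{-2\tau y-\tau u}\Ai(\Lambda+y+u).
\]
Let $\tilde k_u=e^{\kappa u}k_u$. By \eqref{ident}, $S_{\tau,-x}-TS_{\tau,x}=\int_{-\infty}^0k_vS_{\tau,x}(v)\d v$. Therefore
\begin{align*}
e^{\tau(x-y)}\K(x,y)&=K_\Ai(\xi,\eta)-\langle\alpha,\cR T\mathsf g\rangle+\langle\alpha,\cR\mathsf g^*\rangle,\\
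e^{\tau(x-y)}\K(x,-y)&=\langle\alpha,\cR\mathsf g\rangle+\langle\mathsf f,\mathsf g^*\rangle-\langle\alpha,\cR T\mathsf g^*\rangle,
\end{align*}
where $\alpha=\int_0^\infty\tilde k_{-u}e^{-\delta u}\Ai(\xi-u)\d u$.

By \eqref{kbound}, $\|\partial_u^j\tilde k_u\|\le C\m\kappa^{-1/2}$ for $j\le2$. Also $|\Ai^{(j)}(X)|\le Ce^{-X}$ on $\R$, where in this paragraph $\Ai^{(j)}$ is the $j$-th derivative. Hence $\|\alpha\|\le C\m e^{-\xi}$. Since $\tau\ge\kappa$, we have $e^{-\frac23\Lambda^{3/2}}\le C\m e^{-\tau^3/10}$. This bounds $\|\mathsf g^*\|$ and $e^\xi|\langle\mathsf f,\mathsf g^*\rangle|$. So the terms containing $\mathsf g^*$ are $o(\ep^2)e^{-\xi}$ in the first line and $o(\ep)e^{-\xi}$ in the second.

Let $H(u,v)=\langle\tilde k_u,\cR\tilde k_v\rangle\Ai(\xi+u)\Ai(\eta+v)$. Then
\[
\langle\alpha,\cR T\mathsf g\rangle=\int_0^\infty\!\!\int_0^\infty e^{-\delta u-\mu v}H(-u,v)\,\d u\,\d v .
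\]
For $u,v\ge0$, the derivatives of $H$ of order at most two at $(-u,v)$ are $O(\m^2\kappa^{-1}e^{u-\xi})$. Let $H_1,H_2$ be the first derivatives at the origin. Taylor's formula gives
\[
\langle\alpha,\cR T\mathsf g\rangle=\frac{h\,\Ai(\xi)\Ai(\eta)}{\delta\mu}+\frac{\tau(H_2-H_1)-\kappa(H_1+H_2)}{(\delta\mu)^2}+O\Big(\frac{\m^2e^{-\xi}}{\kappa\delta^3\mu}\Big).
\]
The remainder is $O(\ep^2e^{-\xi})$, because $\mu/(\kappa\delta)=1/\kappa+2/\delta$ is bounded. So is the term containing $\kappa(H_1+H_2)$. Since $\langle\tilde k_u,\cR\tilde k_v\rangle$ is symmetric in $u,v$,
\[
H_2-H_1=h\big(\Ai(\xi)\Ai'(\eta)-\Ai'(\xi)\Ai(\eta)\big).
\]
This is antisymmetric, and $h\tau/(\delta\mu)^2=O(\ep)$. Finally, $(\partial_\xi+\partial_\eta)K_\Ai=-\Ai\otimes\Ai$. Hence shifting $\xi$ and $\eta$ by $h/(\delta\mu)=O(\ep)$ absorbs the first term, up to $O(\ep^2e^{-\xi})$. This is the shift in \eqref{defpos}.

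In the same way,
\begin{gather*}
\langle\alpha,\cR\mathsf g\rangle=\int_0^\infty\!\!\int_0^\infty e^{-\delta u-\mu v}Q(-u,v)\Ai(\xi-u)\Ai(\eta+v)\,\d u\,\d v,\\
Q(u,v)=e^{\kappa(u+v)}k(u+v)+\langle\tilde k_u,T\cR\tilde k_v\rangle .
\end{gather*}
The function $Q$ and its first derivatives are $O(\m)$, and $Q(0,0)=2^{-1/3}q(\ts)\asymp\m$. Thus $\langle\alpha,\cR\mathsf g\rangle=\hat\ep\big(\Ai(\xi)\Ai(\eta)+O(e^{-\xi}/\delta)\big)$.

Lemma \ref{det} now applies to the sets $J_\pm$ truncated at $x_0$. The truncation changes $D$ and $p$ by $O(\m^2e^{-\tau^3/5})=o(\ep^2)$. This proves \eqref{intII} with the definitions \eqref{defpos}.

If $\s\le-1$, the theorem uses \eqref{defneg} instead. Expanding in $\s/\tau^2$ gives
\begin{equation}\label{expand}
x_0=\Lambda+h/\tau^2+O(|\s|^3/\tau^4),\qquad c=1+O(\s^2/\tau^4).
\end{equation}
For bounded $\s$ the two normalizations differ by $O(\tau^{-4})=O(\ep^2)$, and the difference is absorbed in $r$.

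\section{Proof of Theorem \ref{inter} for $\s\to-\infty$}\label{neg}

\subsection{Global parametrix and error term}

Let $\rho(z)=\sqrt{z^2+a^2}$, with cut $[-ia,ia]$ and $\rho\sim z$ at infinity. Let
\[
g=\frac{\rho^3}3,\qquad \vartheta=\frac1{4i}\log\frac{z+ia}{z-ia},\qquad M=\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\ \sin\vartheta&\cos\vartheta\end{pmatrix}.
\]
Then $g=\theta+\s^2/(2z)+O(z^{-3})$, $\sin2\vartheta=a/\rho$ and $\vartheta'=-a/(2\rho^2)$.

In the definition of $\Psi$, take $\gamma_R$ to be the segment $[-ia,ia]$ together with the rays $\pm ia+e^{\pm i\pi/3}\R_+$. Let $\Sigma=\gamma_R\cup\gamma_L$ and $X=\Psi e^{-g\s_3}$, and put
\[
h_1=h-\s^2/2,\qquad \omega(z)=1+\big(|z|/\operatorname{dist}(z,\{\pm ia\})\big)^{1/4}.
\]
The next lemma is the classical analysis of Deift and Zhou \cite{DZ}, in the form that we need.

\begin{lemma}\label{RH}
As $a\to\infty$ the following holds, with boundary values on $[-ia,ia]$ taken from the right.
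\begin{enumerate}
\item[(i)] For $\Re z\ge0$, $|\psi|\le C\omega e^{\Re g}$ and $|\phi|\le C\omega e^{-\Re g}$.
\item[(ii)] Right of $\gamma_R$ and outside the discs $|z\mp ia|\le a/10$, we have $X=\mathcal EM$ with $\mathcal E=I+O\big(a^{-2}/(a+|z|)\big)$.
\item[(iii)] $h_1=O(a^{-2})$, and $(X^{-1}X')_{11}=-h_1z^{-2}+O(z^{-4})$ for real $z\ge3a/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{double}, $X\to I$ at infinity. Its jumps on the right rays, the left rays and the segment are respectively
\[
\begin{pmatrix}1&e^{2g}\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-e^{-2g}&1\end{pmatrix},\qquad\begin{pmatrix}0&1\\-1&e^{-2g_-}\end{pmatrix}.
\]
On the upper right ray $\arg g\in[\pi,5\pi/4]$, and the other rays follow by symmetry. On the segment $g_-(iy)=\frac13(a^2-y^2)^{3/2}$. In the variable $z/a$, the function $g$ is $a^3$ times a fixed function. So outside the discs the jumps differ by exponentially small terms from the only jump of $M$, which is $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on the segment.

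In the discs we use the standard Airy parametrix \cite{DKMVZ}. Near $ia$, put $\zeta=2^{-2/3}(z^2+a^2)$ and $y_j(\zeta)=e^{2\pi ij/3}\Ai(e^{2\pi ij/3}\zeta)$. The functions $y_0,y_{-1},-y_1$ satisfy the same linear relation as $\phi,\psi,\hat\psi$. Replace the latter in $\Psi e^{-g\s_3}$ by the corresponding columns $(y,y')^T$, and multiply on the left by the analytic matrix that matches $M$ on the circle. The mismatch is $O(a^{-3})$, and the parametrix is $O(\omega)$. The parametrix near $-ia$ is defined by the symmetry $X(-z)=\s_1X(z)\s_1$.

Let $\mathcal E$ be $X$ times the inverse of the parametrix. The small norm theorem gives $\mathcal E=I+O(a^{-3}/(1+|z|/a))$. This holds up to the contours, since the jumps are analytic. Along the real axis it also gives a differentiable expansion of $\mathcal E$ in powers of $a/z$, whose coefficients and remainders carry a factor $O(a^{-3})$.

This proves (ii) and the bound on $\psi$. It also proves the bound on $\phi$ to the right of $\gamma_R$. In the rest of the half-plane $\Re g\le0$, and we use $\phi=\hat\psi-\psi$.

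For (iii), $X_{11}=Ae^{\theta-g}=1+h_1/z+O(z^{-2})$. So $h_1$ is the coefficient of $1/z$ in $\mathcal E_{11}$, and it is $O(a^{-2})$. As $M^{-1}M'$ is off-diagonal, $(X^{-1}X')_{11}=(M^{-1}\mathcal E^{-1}\mathcal E'M)_{11}$. By the symmetry and $\det X=1$, this function is even. Its expansion is therefore $-h_1z^{-2}+a^{-4}O((a/z)^4)$.
\end{proof}

\subsection{Estimates on the phases}

We now work in regime (III). Let $x_*=z_0^3/R$ and $f(z)=g(z)-\tau z^2+x_*z$. We have
\begin{equation}\label{der}
g'=z\rho,\quad g''=2\rho-\frac{a^2}\rho,\quad g'''=\frac{z(2\rho^2+a^2)}{\rho^3},\quad g^{(4)}=\frac{3a^4}{\rho^5},\quad g^{(5)}=-\frac{15a^4z}{\rho^7}.
\end{equation}
Since $\rho(z_0)=R$ and $2\tau=2R-a^2/R$, it follows that $f'(z_0)=f''(z_0)=0$ and $f'''(z_0)=2c^3$. We will use
\begin{equation}\label{basic}
\ep=\frac a{2Rn}\ge\frac{c_1}{n^2},\qquad \frac{x_*}c\asymp n^2,\qquad \frac{x_0-x_*}c=O(1),
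\end{equation}
and the fact that $n\asymp R\asymp z_0$ when $R\ge2a$.

Write $z=z_0+Z/c$ and $w=z_0+W/c$. Let $Z$ run over the line $\Re Z=-1$. Let $W$ run over the segment $[1-i,1+i]$, continued along the rays $\arg W=\pm\pi/4$.

\begin{lemma}\label{phase}
On these contours,
\[
\Re f(z)-f(z_0)\ge c_1|Z|^2-C,\qquad \Re f(w)-f(z_0)\le C-c_1|W|^3 .
\]
\end{lemma}

\begin{proof}
We first show that $\Re g''(x+iy)\le g''(x)$ for $x>0$. Let $b=\Re\rho(x+iy)$ and $d=b^2-x^2$. Comparing the real and imaginary parts of $\rho^2=z^2+a^2$ gives $0<d\le a^2$ and $|\rho|^2=(d^2+x^2a^2)/d$. Hence $a^2/|\rho|^2\ge d/b^2$, and
\[
\Re g''=b\,(2-a^2/|\rho|^2)\le b+x^2/b\le\rho(x)+x^2/\rho(x)=g''(x).
\]
Apply this with $x=z_0-1/c$. Since $g'''\asymp c^3$ on $[x,z_0]$,
\[
\partial_y^2\Re f(x+iy)\ge g''(z_0)-g''(x)\ge c_1c^2 .
\]
The first $y$-derivative vanishes at $y=0$, and $f(x)-f(z_0)=O(1)$. This proves the first bound.

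For the second, write $f''(w)=(w-z_0)\chi(w)$ with
\[
\chi=\frac{w+z_0}{\rho+R}\Big(2+\frac{a^2}{\rho R}\Big),\qquad \rho=\rho(w).
\]
Let $w=z_0+re^{i\pi/4}$. Then $\Re\rho\ge\Re w$, $0\le\Im\rho\le\Im w$ and $|\rho|\ge a$. So the first factor has argument in $[0,\pi/4]$ and the second has argument in $[-\pi/8,0]$. Moreover $|\chi|\ge c_1(z_0+r)/(R+r)\ge c_1z_0/R$. Thus
\[
\partial_r^2\Re f=r\Re(e^{3\pi i/4}\chi)\le-c_1c^3r .
\]
Integrate twice. The lower ray follows by conjugation, and on the segment $f(w)-f(z_0)$ is bounded.
\end{proof}

Next we look near the saddle point. For $|z-z_0|\le z_0/2$ we have $|\rho|\asymp R$, $M=O(1)$ and $\mathcal E-I=O(a^{-2}/R)$. Define
\[
\beta(z)=\int_{z_0}^z(X^{-1}X')_{11},\qquad \Phi(Z)=f(z)-f(z_0)+(x_0-x_*)(z-z_0)+\beta(z).
\]

\begin{lemma}\label{local}
There are $\lambda_2,\lambda_4=O(\ep)$ such that, for $|Z|,|W|\le n/4$,
\begin{gather}
\Phi(Z)=Z^3/3+\lambda_2Z^2+\lambda_4Z^4+O\big(\ep^2(1+|Z|)^5\big),\label{Phi}\\
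(X(z)^{-1}X(w))_{11}=e^{\beta(w)-\beta(z)}\big(1+O(\ep^2|W-Z|^2)\big).\label{amp}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{der}, $g^{(4)}/c^4=O(\ep)$ and $g^{(5)}/c^5=O(\ep^2)$ in this disc. By Cauchy's estimate, $\beta^{(j)}/c^j=O(a^{-2}R^{-1}n^{-j})$ for $j=1,2,3$. For $j=2$ this is $O(\ep)$. For $j=3$ it is $O(\ep^2)$, because $R/n\le Ca$.

It remains to show that the linear coefficient $(h_1/\tau^2+\beta'(z_0))/c$ is $O(\ep^2)$. If $R\le2a$, both terms are $O(a^{-3}/n)$, while $\ep\asymp1/n$ and $n\le Ca$. If $R\ge2a$, then $c\asymp1$ and $z_0=\tau(1+O(a^2/\tau^2))$. By Lemma \ref{RH}(iii) the coefficient is then $O(\tau^{-4})=O(\ep^2)$. This proves \eqref{Phi}.

Let $\tilde X=Xe^{-\beta\s_3}$. The matrix $\tilde X^{-1}\tilde X'$ is off-diagonal, with entries
\[
O\big(aR^{-2}+a^{-2}(Rz_0)^{-1}\big)=O(c\ep).
\]
The iterated integral series for $(\tilde X(z)^{-1}\tilde X(w))_{11}$ therefore has only terms of even order. Since $\ep|W-Z|$ is bounded, \eqref{amp} follows.
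\end{proof}

\subsection{Conclusion of the proof}

Let $x=x_0-c\xi$ and $y=x_0-c\eta$, with $\xi,\eta\ge-L$. In \eqref{KR}, move $w$ and then $z$ to the contours of Lemma \ref{phase}. This is allowed because $z_0<\tau$, so the integrand has Gaussian decay in the strip $0\le\Re z\le z_0$. For $\K_R(-x,y)$, first replace $z$ by $-z$. We get
\begin{equation}\label{scaled}
ce^{z_0(x-y)}\K_R(\pm x,y)=\iint\frac{\d Z\,\d W}{(2\pi i)^2}\,e^{f(w)-f(z)+(x_0-x_*)(w-z)+\xi Z-\eta W}\,N_\pm,
\end{equation}
where
\[
N_+=e^{g(z)-g(w)}\frac{\det(\psi(w),\phi(z))}{W-Z},\qquad N_-=-e^{g(z)-g(w)}\frac{\det(\psi(w),\s_1\phi(z))}{c(w+z)}.
\]
On the contours $\omega(w)\le C$ and $\omega(z)\le C(1+|Z|)$. So $|N_\pm|\le C(1+|Z|)$ by Lemma \ref{RH}(i). Also $|e^{\xi Z-\eta W}|\le Ce^{-\xi-\eta+L|W|}$. By Lemma \ref{phase}, the whole integral is $O(e^{-\xi-\eta})$. The part where $|Z|$ or $|W|$ exceeds $n/4$ is $O(e^{-c_1n^2-\xi-\eta})$, which is $o(\ep^2)e^{-\xi-\eta}$ by \eqref{basic}.

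On the remaining part, $N_+=(X(z)^{-1}X(w))_{11}/(W-Z)$. We use Lemma \ref{local} and the inequality
\[
|e^u-e^v(1+u-v)|\le|u-v|^2\max(|e^u|,|e^v|).
\]
Since $\beta$ is bounded, $\Phi$ obeys the bounds of Lemma \ref{phase}, and so does $Z^3/3$. Hence \eqref{scaled} with the upper sign equals
\[
\iint\frac{\d Z\,\d W}{(2\pi i)^2}\,e^{W^3/3-\eta W-Z^3/3+\xi Z}\,\frac{1+\lambda_2(W^2-Z^2)+\lambda_4(W^4-Z^4)}{W-Z}+O(\ep^2e^{-\xi-\eta}).
\]
The first term is $K_\Ai(\xi,\eta)$. The coefficient of $\lambda_{2j}$ is $\sum_{i+l=2j-1}(-1)^l\,\partial^i\Ai(\xi)\,\partial^l\Ai(\eta)$, which is antisymmetric.

For the lower sign, Lemma \ref{RH}(ii) gives on the same part
\[
N_-=\frac{\sin(\vartheta(z)+\vartheta(w))+O(a^{-2}/R)}{c(w+z)}=\ep\Big(1+O\Big(\frac{|Z|+|W|}n+a^{-3}\Big)\Big).
\]
So \eqref{scaled} with the lower sign equals $\ep\big(\Ai(\xi)\Ai(\eta)+o(1)e^{-\xi-\eta}\big)$.

Now let $x,y\ge0$. We have
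\[
\K(x,y)=\K_R(x,y)+\K_R(-x,-y),\qquad \K(x,-y)=\K_R(-x,y)+\K_R(x,-y).
\]
Replacing $y$ by $-y$ replaces $\eta$ by a number at least $x_0/c\asymp n^2$. Since $e^{z_0(x-y)}\le e^{z_0(x+y)}$, the two terms containing $-y$ contribute $O(e^{-c_1n^2-\xi})$ after scaling. Lemma \ref{det} therefore applies to $ce^{z_0(|x|-|y|)}\K(x,y)$, on the sets $J_\pm$ truncated at $x_0/c$. The truncation changes $D$ and $p$ by $O(e^{-c_1n^2})$. This proves \eqref{intII} in regime (III) and completes the proof of Theorem \ref{inter}. \qed

\section{Proof of Theorems \ref{rate} and \ref{range}}\label{end}

Let $\mathcal G(x)=P([-x,x])$. This function is non-increasing, and it equals $1$ for $x\le0$.

\subsection{The rate}

\begin{proof}[Proof of Theorem \ref{rate}]
If either statement failed, it would fail along a sequence with $\ep\to0$, which we may assume lies in one of the three regimes. Part (a) then follows from Theorem \ref{inter}, since $x_0-\Lambda=O(\ep^2)$ in regime (I).

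For (b), suppose that the supremum is $o(\ep^2)$ for some choice of $x',c'$. In regime (I), let $(x_0,c)$ stand for $(\Lambda,1)$. We know that $\mathcal G(x_0-cs)\to F_2(s)^2$ for every $s$, and that $\mathcal G(x'\mp c'L)\to F_2(\pm L)^2$. By monotonicity,
\[
x'-c's=x_0-cs',\qquad s'=s+\alpha_1+\alpha_2s,\qquad \alpha_1,\alpha_2\to0 .
\]
Apply Theorem \ref{inter}, with $2L$ in place of $L$, to $J_+=[s',\infty)$ and $J_-=[t',\infty)$.

In regimes (II) and (III), add the values of $\log P$ at $(s,t)=(L,L)$ and $(-L,-L)$, and subtract those at $(L,-L)$ and $(-L,L)$. All terms depending on only one variable cancel. The result is $o(\ep^2)$ by assumption. By \eqref{intII} it equals
\[
-\hat\ep^{\,2}\big((p(L)-p(-L))^2+o(1)\big).
\]
This is a contradiction, since $p'=-q^2<0$.

In regime (I) with $\delta_*$ finite, the function $\Xi(s)=\Xi([s,\infty))$ is analytic. As $s\to+\infty$,
\[
1-\Xi(s)\sim e^{\delta_*^3/3}\int_s^\infty e^{-\delta_*\xi}\Ai(\xi)\d\xi .
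\]
So $\Xi$ is not constant, and it takes different values at two points of $[-L,L]$. The same argument applies with these two points in place of $\pm L$.

In regime (I) with $\delta_*=-\infty$, take $t=s$ in \eqref{intI}. This gives $2\log(F_2(s')/F_2(s))\sim-\varpi$, and hence $(\alpha_1+\alpha_2s)/\varpi\to-1/(2p(s))$ on $[-L,L]$. So $1/p$ is affine on $[-L,L]$, and by analyticity on $\R$. This is impossible, because $p$ decays faster than any exponential at $+\infty$.
\end{proof}

\subsection{Outside the range}

\begin{lemma}\label{outside}
If $\ep$ does not tend to $0$, then along a subsequence there are $\ell>0$ such that $\ell\,\K(\ell x,\ell y)$ converges locally uniformly to a Tacnode, Pearcey or sine kernel.
\end{lemma}

\begin{proof}
Along a subsequence, either $(\s,\tau)$ converges, and we take $\ell=1$, or $\s\to-\infty$ and $\mathsf t=\sqrt a\,(\tau-a/2)$ has a limit in $[-\infty,\infty)$. In the second case we may assume $\tau>0$, by continuity of $\K$ in $\tau$. Let $F(z)=g(z)-\tau z^2$.

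\emph{Finite limit.} This is the regime of \cite{GZ}. Take $\ell=a^{-1/4}$, $z=Z/\ell$ and $w=W/\ell$ in \eqref{KR}. Let $W$ follow the rays $\arg W=\pm\pi/4$, $|W|\ge1$, joined by an arc. On these rays $\Re w^2=0$ and, with $r=|w|$,
\[
\partial_r\Re g=-r|\Im\rho|\le-\frac{r^3}{2(a+r)}.
\]
On the imaginary axis,
\[
\Re F(iy)-F(0)\ge\min\Big(\frac{y^4}{8a},\frac{ay^2}6\Big)-\frac{|\mathsf t|y^2}{\sqrt a}.
\]
With Lemma \ref{RH}(i), these bounds make the tails uniformly small. For bounded $Z,W$ we have $F(z)-F(0)=Z^4/8-\mathsf tZ^2+o(1)$ and $(X(z)^{-1}X(w))_{11}\to1$. So $\ell\,\K_R(\ell x,\ell y)$ and $\ell\,\K_R(-\ell x,-\ell y)$ converge to the two halves of the Pearcey double integral.

\emph{Limit $-\infty$.} Let $b=\sqrt{a^2-4\tau^2}$ and $\ell=1/b$. Then $N=b^4/a\ge4\mathsf t^2\to\infty$, and
\[
F'(w)=\frac{w(w-ib)(w+ib)}{\rho+2\tau}.
\]
After the change $(z,w)\to(-z,-w)$, the term $\K_R(-x,-y)$ is the integral \eqref{KR} with $\gamma_L$ and $-\hat\psi(w)$ in place of $\gamma_R$ and $\psi(w)$.

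Deform both $w$-contours so that their middle part is the broken line from $-ib$ to $ib$ through $-b$. Let their outer parts be rays from $\pm ib$, leading away from the real axis and making an angle $\pi/5$ with the horizontal. Only $\gamma_R$ crosses $i\R$. As $\det(\psi,\phi)=1$, its residue contributes
\[
\frac1{2\pi i}\int_{-ib}^{ib}e^{(y-x)z}\d z=\frac{\sin b(x-y)}{\pi(x-y)}.
\]
On the broken line the two integrands combine, with $\psi(w)-\hat\psi(w)=-\phi(w)$. For $|z|>a$, write $\phi(z)=\hat\psi(z)-\psi(z)$, and rotate the two terms to the left and right rays of $\Sigma$ respectively. No pole is crossed.

It remains to show that the resulting double integral is $o(b)$. Let $d(z)=\operatorname{dist}(z,\{\pm ib\})/b$. Multiply the $z$-factors by $e^{F(ib)}$ and the $w$-factors by $e^{-F(ib)}$. We claim that on every contour the factor from $e^{\tau z^2}$ or $e^{-\tau w^2}$ and from $\psi,\hat\psi,\phi$ is then at most
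\[
C\omega\exp\big(-c_1N\min(d^2,d^3)\big).
\]
By symmetry and Lemma \ref{RH}(i), this follows from four estimates.
\begin{itemize}
\item For $z=iy$ with $|y|\le a$, integrating $F'$ gives $F(iy)-F(ib)\ge(y^2-b^2)^2/(8a)$.
\item For $z=ia+re^{i\pi/3}$, we have $\Re(g+\tau z^2)\le-F(ia)-c_1r^3$. Combine this with the previous estimate at $y=a$, and with $b^3\ge N$.
\item For $w=ib+re^{i\pi/5}$, the argument of $\partial_rF$ lies in $[3\pi/5,7\pi/5]$, and its modulus is at least $c_1rb^2/a$.
\item For $-w$ on the broken line, $\Re(-\tau w^2)\le\tau b^2\le F(ib)$ and $|\arg g|\le3\pi/8$. Hence $\Re g\ge c_1b^3d^{3/2}$.
\end{itemize}
The contours meet only at $\pm ib$, at angles bounded below, so $|w-z|\ge c_1b\sqrt{d(w)d(z)}$. Now rescale $z,w$ by $b$ and $x,y$ by $\ell$. The double integral divided by $b$ is bounded by a product of two integrals of
\[
C\omega\,d^{-1/2}\exp\big(Cd-c_1N\min(d^2,d^3)\big).
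\]
The singularities of $\omega$ have order $1/4$. By H\"older's inequality both integrals tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Sufficiency is Theorem \ref{rate}(a). Suppose that the convergence holds but $\ep$ does not tend to $0$, and pass to the subsequence of Lemma \ref{outside}. Then $\mathcal G(\ell x)\to\mathcal G_\infty(x)$, where $\mathcal G_\infty$ is continuous and $\mathcal G_\infty(0)=1$. The function $\mathcal G_\infty$ is not constant, since none of the three limit processes is almost surely empty. (For the Tacnode process, the probability of a gap $[-x,x]$ tends to $0$ as $x\to\infty$ \cite{YZ}.) Choose $0<x_1<x_2$ with $1>\mathcal G_\infty(x_1)>\mathcal G_\infty(x_2)>0$.

For every $s$ we have $\mathcal G(x'-c's)\to F_2(s)^2<1$, so $x'-c's>0$ eventually. Hence $x'/c'\to\infty$. Choose $s$ with $F_2(s)^2>\mathcal G_\infty(x_1)$ and $F_2(-s)^2<\mathcal G_\infty(x_2)$. Then eventually $0<x'-c's\le\ell x_1$ and $x'+c's\ge\ell x_2$. This contradicts $(x'+c's)/(x'-c's)\to1$.
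\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorems \ref{rate} and \ref{range} and monotonicity of $\mathcal G$, the limit \eqref{old} holds if and only if $\ep\to0$, $c\to1$ and $x_0-\Lambda\to0$. For $\s>-1$ this means $\Lambda\to\infty$, because $x_0-\Lambda=O(\ep)$.

For $\s\le-1$ we have $c^3=(1-v)^{1/2}(1+v/2)$ with $v=a^2/R^2$, which is strictly decreasing in $v\in[0,1]$. So $c\to1$ if and only if $\s/\tau^2\to0$, and in that case $\ep\to0$. Moreover $h\asymp\s^2$ by Lemma \ref{RH}(iii). Then \eqref{expand} gives $x_0-\Lambda\asymp\s^2/\tau^2$, which proves the criterion.

For fixed $\s$ we have $x_0=\Lambda+h/\tau^2+O(\tau^{-4})$, $c=1+O(\tau^{-4})$ and $\ep\asymp\tau^{-2}$. By Theorem \ref{rate}(a), the probability in \eqref{old} is $F_2(s+h/\tau^2)F_2(t+h/\tau^2)+O(\tau^{-4})$, which is the first expansion. The second is \eqref{intI} with $\delta_*=-\infty$.
\end{proof}

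\end{document}
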